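\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Almost spanning trees in sparse random subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A binomial random graph of large constant average degree typically contains any given bounded degree tree which covers almost all of its vertices. For the random subgraph $Q^d_p$ of the $d$-dimensional hypercube, the corresponding statement for a path was proved only recently. We prove it for trees: for every $\epsilon>0$ there is a $C$ such that, if $p\ge \frac Cd$ and $T$ is a tree of maximum degree at most four whose colour classes have size at most $(1-\epsilon)2^{d-1}$, then with high probability $Q^d_p$ contains $T$. The order of $p$ and the bound on the degree are best possible, and the bound on the colour classes is asymptotically best possible. More generally, the conclusion holds for all bounded degree trees whose exponential growth rate is bounded away from four from below, and the constant four is again optimal.
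\end{abstract}

\maketitle

\section{Introduction}

In the binomial random graph $G(n,p)$, a large constant average degree is enough for many sparse structures to cover almost all vertices. Ajtai, Koml\'os and Szemer\'edi \cite{AKSpath} and Fernandez de la Vega \cite{FV} showed that for every $\epsilon>0$ there is a $C$ such that $G(n,C/n)$ typically contains a path on $(1-\epsilon)n$ vertices. Alon, Krivelevich and Sudakov \cite{AKS07}, building on a theorem of Friedman and Pippenger \cite{FP} on expanders, extended this from paths to all trees of bounded degree.

We consider the same problem in the \emph{hypercube} $Q^d$, whose $n:=2^d$ vertices are the binary strings of length $d$, with edges between strings at Hamming distance one. Let $Q^d_p$ be obtained by keeping each edge independently with probability $p$. A giant component appears at $p=\frac1d$ \cite{AKScube}, and a Hamilton cycle at $p=\frac12$ \cite{CEGKO}. Erde, Kang and Krivelevich \cite{EKK} used the expansion of the giant component to find long cycles and large minors in it. They asked whether it contains a cycle of linear length, and whether $Q^d_p$ contains an almost spanning path once $pd\to\infty$; the latter was also conjectured, for cycles, in \cite{CEGKO}. The first question was answered by Anastos \cite{A}, and the second by Anastos, Diskin, Erde, Kang, Krivelevich and Lichev.

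\begin{theorem}[\cite{ADEKKL}]\label{t:path}
For every $\epsilon>0$ there is a $C$ such that, if $p\ge\frac Cd$, then whp\footnote{That is, with probability tending to one as $d\to\infty$.} $Q^d_p$ contains a cycle of length at least $(1-\epsilon)n$.
\end{theorem}

The same authors later found all shorter even cycles as well \cite{ADEKKL2}. We know of no earlier result on general almost spanning trees in this range of $p$. The methods used in $G(n,p)$ do not apply, since already in $Q^d$ there are sets of linear size whose vertex boundary has size $O(n/\sqrt d)$.

As $Q^d$ is bipartite, the colour classes of any tree in it have size at most $\frac n2$. Our main result says that, for trees of maximum degree four, this is asymptotically the only restriction, even when the average degree is constant.

\begin{theorem}\label{t:four}
For every $\epsilon>0$ there is a $C$ such that the following holds. Let $p\ge\frac Cd$ and let $T=T(d)$ be a tree of maximum degree at most $4$, both of whose colour classes have size at most $(1-\epsilon)\frac n2$. Then whp $Q^d_p$ contains a copy of $T$.
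\end{theorem}

For instance, the theorem applies to every tree of maximum degree three on at most $(\frac34-\epsilon)n$ vertices. The order of $p$ is optimal, since a proportion $e^{-C}+o(1)$ of the vertices of $Q^d_{C/d}$ are typically isolated.

In contrast to $G(n,p)$, the bound on the degree cannot be raised, even when $p=1$. Let $d$ be even, and consider the complete $4$-ary tree of depth $\frac d2-1$, which has maximum degree five. Its larger colour class has size $(\frac8{15}+o(1))\frac n2$. However, at most $\frac12\cdot\frac n2$ vertices of either parity lie at distance less than $\frac d2$ from a given vertex of $Q^d$. The obstruction here is the growth rate of the tree rather than its degree, and we show that every smaller growth rate is admissible.

\begin{theorem}\label{t:main}
For all $\Delta\in\mathbb N$, $1<b<4$ and $\epsilon>0$ there is a $C$ such that the following holds. Let $p\ge\frac Cd$ and let $T=T(d)$ be a tree of maximum degree at most $\Delta$ such that
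\begin{enumerate}[(i)]
\item both colour classes of $T$ have size at most $(1-\epsilon)\frac n2$; and
\item for every $h\ge\sqrt d$, every ball of radius $h$ in $T$ has at most $b^h$ vertices.
\end{enumerate}
Then whp $Q^d_p$ contains a copy of $T$.
\end{theorem}

By the example above, this is false for every $b>4$. Theorem \ref{t:four} follows by taking $b=3.5$, since a ball of radius $h$ in a tree of maximum degree four has at most $2\cdot3^h$ vertices. The proof does not use Theorem \ref{t:path}, so it also gives a new proof of that theorem for paths.

Trees in the full hypercube have a long history, motivated in part by parallel computing. Havel \cite{H} conjectured that every tree of maximum degree three with two colour classes of size $\frac n2$ spans $Q^d$; see also \cite{BI}. Embeddings in which edges may be stretched into paths of bounded length were constructed in \cite{BCLR,MS}. In these terms, Theorem \ref{t:four} says that the asymptotic form of Havel's statement survives the random deletion of all but $O(n)$ edges.

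Several ingredients of the proof have precedents. Bhatt and Cai \cite{BC} used random walks to distribute a tree evenly, though not injectively, over the hypercube. Sudakov and Vondr\'ak \cite{SV} used tree-indexed random walks to embed trees in graphs of large girth. Obtaining independence from disjoint parallel subcubes is a standard device, see \cite{AKScube,EKK}, and the equalising coin flips below are borrowed from the nibble method, see \cite{MR}.

Section \ref{s:prelim} contains some auxiliary lemmas. In Section \ref{s:alg} we describe a randomised embedding algorithm. We analyse it in Sections \ref{s:skel} and \ref{s:free}, which completes the proof of Theorem \ref{t:main}. Section \ref{s:disc} contains some open questions.

\section{Preliminaries}\label{s:prelim}

We identify both the vertices of $Q^d$ and the subsets of $[d]$ with vectors in $\mathbb F_2^d$. The \emph{direction} of an edge is the coordinate in which its ends differ, and the edges of $Q^d_p$ are called \emph{open}. In a rooted tree, each vertex counts as its own ancestor and descendant. We write $\alpha\ll\beta$ if $\alpha$ is sufficiently small in terms of $\beta$, and we always assume that $d$ is large. We use the following scales throughout:
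\[
\ell=2\lceil d^{0.1}\rceil,\qquad r=\lceil d^{0.2}\rceil,\qquad s=2^{\lceil d^{0.3}\rceil},\qquad g'=\lceil d^{0.4}\rceil,\qquad g=\lceil d^{0.5}\rceil .
\]

A \emph{word} is a sequence $\w=(I_1,\dots,I_h)$ of subsets of $[d]$. Given an integer $L$, a \emph{$\w$-fan at $x$} is a labelled copy in $Q^d$ of the complete $L$-ary tree of depth $h$, rooted at $x$, such that on each path from the root to a leaf the directions are distinct and the $j$th direction lies in $I_j$.

\begin{lemma}\label{l:fan}
Let $1/C\ll1/L,\eta,\gamma$ and $p=\frac Cd$. Let $\w=(I_1,\dots,I_h)$ be a word with $h\le d^{1/4}$ and $|I_j|\ge\gamma d$ for all $j$. Then, for each vertex $x$, there is an open $\w$-fan at $x$ with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
Let $x=0$, and call the vertices of weight $j$ the $j$th layer. Mark a vertex in layers $1,\dots,h$ if it has an open edge to the previous layer. The marks are independent and each has probability at most $hp\le d^{-1/2}$. So, with probability at least $1-4^dd^{-\gamma d/4}=1-o(1)$, no vertex has $\gamma d/2$ or more marked neighbours.

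Grow a tree from $x$ layer by layer. To process a vertex in layer $j-1$, choose $\lceil\gamma d/3\rceil$ edges with directions in $I_j$ leading to vertices of layer $j$ which are not yet in the tree, expose them, and add the open ones. All vertices added are marked, so on the above event the choice is always possible. Hence, with probability $1-o(1)$, this tree agrees with the first $h$ generations of a Galton--Watson tree with offspring distribution $\mathrm{Bin}(\lceil\gamma d/3\rceil,p)$. Let $u_j$ be the probability that the latter contains a complete $L$-ary tree of depth $j$ at its root. Then $u_0=1$ and $u_{j+1}=\PP(\mathrm{Bin}(\lceil\gamma d/3\rceil,pu_j)\ge L)$, and so $u_j\ge1-\eta/2$ by induction.
\end{proof}

We will often use the following symmetry. Condition on the existence of an open $\w$-fan at $x$, and choose one uniformly at random. Its law is then invariant under every permutation of the directions which preserves each $I_j$.

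Next we find an almost regular subgraph of large girth. We set $d_G(x)=0$ if $x\notin V(G)$.

\begin{lemma}\label{l:G}
Let $d'=\Theta(d)$, let $D=O(1)$ satisfy $1/D\ll\delta,\eta$, and put $\beta=\delta\eta/10$. Obtain $G$ from $Q^{d'}_{D/d'}$ by deleting all vertices which have degree more than $(1+\delta)D$ or lie on a cycle of length at most $g$, and then repeatedly deleting vertices of degree less than $\beta D$. Then $\PP(d_G(x)<(1-\delta)D)\le\eta$ for every $x\in V(Q^{d'})$.
\end{lemma}
\begin{proof}
The edges of a cycle can be paired so that paired edges have the same direction. Hence the expected number of open cycles of length at most $g$ through $x$ is at most $\sum_{2\le j\le g/2}(2jD^2/d')^j=o(1)$. By Chernoff's bound and the Cauchy--Schwarz inequality, the first stage removes at most $\beta D2^{d'}$ edges in expectation. The second stage always removes at most this many. By symmetry, the expected loss of degree at $x$ is at most $4\beta D$, so the loss exceeds $\delta D/2$ with probability at most $0.8\eta$. Finally, the original degree of $x$ is less than $(1-\delta/2)D$ with probability at most $0.2\eta$.
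\end{proof}

Let $G$ be a graph of girth more than $g$ and maximum degree $O(1)$, and let $H\subseteq G$ have minimum degree at least $L\ge\Delta+2$. Let $P$ be a rooted tree with maximum degree at most $\Delta$ and $|P|\le s^2$ vertices. The \emph{random map of $P$ from $y\in V(H)$} is the following homomorphism $\psi\colon P\to H$. The root is sent to $y$. Given $\psi(v)$, the children of $v$ are sent to distinct, uniformly random $H$-neighbours of $\psi(v)$, avoiding the image of the parent of $v$. Write $\PP_y$ for the law of $\psi$, and define the measure
\[
\mu_P=\sum_{y\in V(H)}d_H(y)\,\PP_y .
\]
We call $\psi$ \emph{clean} if it is injective and no vertex of $G$ has more than $\Delta$ $G$-neighbours in its image.

\begin{lemma}\label{l:walk}
In this setting the following hold.
\begin{enumerate}[(i)]
\item $\mu_P(\psi(v)=x)=d_H(x)$ for all $v$ and $x$.
\item Let $v^-$ be the ancestor of $v$ at distance $h\le g/2$. Given the images of all vertices other than the proper descendants of $v^-$, each value of $\psi(v)$ has probability at most $(L-1)^{-h}$.
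\item $\PP_y(\psi\text{ is clean})=1-o(1)$, uniformly in $y$.
\item Let $W\subseteq V(G)$ with $|W|\le d^2$. For $j\ge1$, let $Y_j$ count the $j$-subsets of $\psi^{-1}(W)$ whose pairwise distances in $P$ are at least $g'$. Then $\int Y_j\,d\mu_P\le2^{1-j}|P|\sum_{x\in W}d_H(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A descending path is mapped to a non-backtracking random walk. This walk preserves the uniform measure on directed edges, which gives (i). A non-backtracking walk of length at most $g/2$ is the unique shortest path in $G$ between its ends, which gives (ii).

It also follows that $\psi$ preserves distances up to $g/2$. By (ii), two vertices at larger distance are mapped within $G$-distance two of each other with probability $O(2^{-g/5})$, and there are at most $s^4$ such pairs. If this happens for no pair, then $\psi$ is injective. Moreover, a vertex $x$ with two or more neighbours in the image is then equal to $\psi(v)$ for some $v$, and these neighbours are images of neighbours of $v$. This proves (iii).

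For (iv), list a $j$-set as $v_1,\dots,v_j$ in order of non-decreasing depth. For $i\ge2$, the ancestor of $v_i$ at distance $\lfloor g'/3\rfloor$ exists and is not an ancestor of an earlier member. Apply (i) to $v_1$ and (ii) to the others, and note that $|P||W|2^{-\lfloor g'/3\rfloor}\le\frac12$.
\end{proof}

Alon, Hoory and Linial \cite{AHL} proved that a graph of average degree $\bar d\ge2$ and girth more than $g$ has at least $(\bar d-1)^{\lfloor g/2\rfloor}$ vertices. Thus, in a graph of girth more than $g$, the number of edges spanned by a set $X$ of at most $3d$ vertices satisfies
\begin{equation}\label{e:moore}
e(X)\le\bigl(1+O(g^{-1}\log d)\bigr)|X|.
\end{equation}
Call $X$ \emph{convex} if no path of length between $2$ and $g'+1$ has both ends in $X$ and all internal vertices outside $X$.

\begin{lemma}\label{l:convex}
In a graph of girth more than $g$, every connected set $X$ with $|X|\le d$ lies in a connected convex set of size at most $2|X|$.
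\end{lemma}
\begin{proof}
Keep adding paths which violate convexity. Each one adds at most $g'$ vertices, and more edges than vertices. Suppose that the size exceeds $2|X|$, and let $X'$ be the first set for which it does. Then $e(X')-|X'|>|X|/g'-1$. Also $X'$ spans a cycle, so $g<|X'|\le2|X|+g'$. Hence $|X|\ge g/3$ and $|X'|\le3|X|$. This gives $e(X')-|X'|\ge|X'|/(6g')$, contradicting \eqref{e:moore}.
\end{proof}

Finally, we need a tail bound for a sum of supermartingales, few of which move unpredictably at any one time.

\begin{lemma}\label{l:conc}
Let $(Z^i_t)_{0\le t\le t^*}$ be finitely many $[0,1]$-valued supermartingales with respect to $(\cF_t)$. Suppose that for each $t\ge1$ there are events $E^i_t\in\cF_t$ such that $\PP(E^i_t\mid\cF_{t-1})\le\frac12$, at most $\kappa$ of these events occur, and outside $E^i_t$ the variable $Z^i_t$ equals an $\cF_{t-1}$-measurable variable $z^i_t$. Then for all $u>0$,
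\[
\PP\Bigl(\sum_iZ^i_{t^*}\ge2\sum_iZ^i_0+u\Bigr)\le e^{-u/(8\kappa)}.
\]
\end{lemma}
\begin{proof}
Let $f(z)=2z-z^2$ and $\theta=1/(8\kappa)$, and condition on $\cF_{t-1}$. Put $X_i=f(Z^i_t)-f(z^i_t)$. By the Cauchy--Schwarz inequality, $(\EE[Z^i_t-z^i_t])^2\le\frac12\EE[(Z^i_t-z^i_t)^2]$. Hence $\EE X_i^2\le4\EE[(Z^i_t-z^i_t)^2]\le8\Var Z^i_t$. We have $|X_i|\le1$, and at most $\kappa$ of the $X_i$ are non-zero, so
\[
\EE e^{\theta\sum X_i}\le\exp\Bigl(\theta\sum\EE X_i+\theta^2\kappa\sum\EE X_i^2\Bigr)\le\exp\Bigl(\theta\sum(\EE X_i+\Var Z^i_t)\Bigr).
\]
Moreover, $\EE f(Z^i_t)+\Var Z^i_t=f(\EE Z^i_t)\le f(Z^i_{t-1})$. Therefore $\exp(\theta\sum_if(Z^i_t))$ is a supermartingale. Since $z\le f(z)\le2z$ on $[0,1]$, Markov's inequality completes the proof.
\end{proof}

\section{The embedding algorithm}\label{s:alg}

We begin with an outline. We cut $T$ into a very sparse \emph{skeleton} and small \emph{pieces}, which contain almost all of its vertices. The skeleton is embedded in a reserved part of $Q^d$ by a branching random walk which avoids repeating directions. Such a walk gains almost two bits of entropy per edge and mixes after about $d/2$ edges, which is where the condition $b<4$ enters. The walk advances in short steps, each of which takes place in its own unexposed region of $Q^d$. We guard against dead ends by trying two copies of every vertex. Each trial is made to succeed with exactly the same probability, so that discarding the failures does not bias the walk.

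The pieces are embedded in the rest of $Q^d$, by the random maps of Lemma \ref{l:walk}, in a core of the graph of unused vertices. Their roots are almost uniformly distributed and the random map is stationary. Hence a typical free vertex is used at no more than roughly the average rate, and after some artificial deletions at exactly a prescribed rate. This keeps the free vertices evenly spread until the end.

Turning to the details, we may assume that $\Delta\ge3$, $b>2$, $\epsilon<\frac12$ and $p=\frac Cd$. Define $\xi>0$ by $b=4^{1-4\xi}$, and choose constants
\[
1/C\ll1/L\ll\eta\ll1/M\ll\delta\ll\epsilon,\,\xi,\,1/\Delta,
\]
where $L$ and $M$ are integers. Set
\[
m=\Bigl\lfloor\frac d{2M+0.1}\Bigr\rfloor,\quad\lambda=(2M+1)\ell,\quad q=\Bigl\lfloor\frac m{2M\ell}\Bigr\rfloor,\quad\tau=(M+1)q\lambda,\quad k=2^M .
\]
Note that $\frac d2\le\tau\le(1+\frac2M)\frac d2$.

\subsection*{Dividing the hypercube}
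Partition $[d]$ into \emph{blocks} $A_1,\dots,A_M,B_1,\dots,B_M$ of size $m$ and a set $J$ of size $(0.1+o(1))m$. Let
\[
S_1=A_1\cup\dots\cup A_M,\qquad S_2=J,\qquad S_3=B_1\cup\dots\cup B_M,
\]
with indices taken modulo $3$. The \emph{projection} $\bar x$ of a vertex $x$ is obtained by deleting its coordinates in $J$. A \emph{cell} is the set of vertices with a given projection, and a \emph{projected ball} is the set of vertices whose projections lie in a given Hamming ball. The \emph{class} of a vertex, or of its cell, is the vector in $\mathbb F_2^{M-1}$ listing the parities of its weights on $A_2,\dots,A_M$.

The graph $Q^{M-1}$ has a dominating set of density at most $(1+\log M)/M$, see \cite[Theorem 1.2.2]{AS}. Add to it the zero vector and the unit vectors. A disconnected dominating set has two components at distance at most three, so we can make the set connected by at most tripling its size. We obtain a connected dominating set $\cR$ of density at most $\delta$.

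Cells with class in $\cR$ are \emph{reserved}, and the others form the \emph{bulk}. The bulk contains
\[
N=(2^{M-1}-|\cR|)\,2^{-M}n\ge(1-\delta)\tfrac n2
\]
vertices of each parity. For each $\sigma\notin\cR$ fix a \emph{route}. This is a word of length $k$ with letters from $A_1,\dots,A_M$, beginning with $A_1,A_1$, which leads from class $0$ to class $\sigma$ and stays in $\cR$ until its last letter. Routes exist because $\cR$ is connected and dominating, and the letter $A_1$ does not change the class.

Let $D=p|J|$. Expose the edges inside the bulk cells, apply Lemma \ref{l:G} in each of these cells, and let $G$ be the union of the resulting graphs. Then $G$ has girth more than $g$, and its degrees lie between $\beta D$ and $(1+\delta)D$.

\subsection*{Dividing the tree}
Root $T$ arbitrarily. The parity of a vertex is that of its depth. For as long as possible, take a deepest vertex which has depth divisible by $\lambda$ and at least $2^{(1-\xi)d}$ remaining descendants, and remove these descendants. The removed subtrees, together with what is left at the end, are called \emph{batches}. There are $t^*\le2^{\xi d}+1$ of them, and each has at most $\Delta^\lambda(2^{(1-\xi)d}+1)\le2^{(1-\xi/2)d}$ vertices. Number them in order of the depths of their roots. A vertex is \emph{early} if it lies within distance $\tau$ of the root of its batch. There are at most $t^*b^\tau\le2^{(1-\xi)d}$ early vertices.

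A vertex is \emph{heavy} if it is the root or has more than $s$ descendants. The components formed by the other vertices are \emph{bushes}. Fix a multiple $\Pi$ of $q\lambda$ between $\sqrt s$ and $2\sqrt s$. Given a multiple $\theta$ of $q\lambda$, say that a heavy vertex lies in the \emph{gap} if its depth is congruent modulo $\Pi$ to one of $\theta,\dots,\theta+\tau$. The vertices of a bush lie in the gap if the depth of its root has this property. By averaging, we can fix $\theta$ so that at most $dn/\sqrt s$ vertices lie in the gap.

A \emph{stretch} is a descending path of length $\Pi-\tau$, from a vertex $u$ of depth $\theta+\tau\pmod\Pi$ to a vertex $u^+$, such that all its vertices are heavy, none is early, and each except possibly $u^+$ has exactly one heavy child. We define two kinds of \emph{exit} $u$, each with a \emph{load}.
\begin{itemize}
\item The top vertex $u$ of a stretch is a \emph{jump}. Its load consists of the descendants of $u$ which are not proper descendants of $u^+$.
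\item Consider a bush which is not attached to a stretch, does not lie in the gap, and whose root is not early. Its vertices of smallest depth divisible by $\lambda$, if there are any, are \emph{final exits}. The load of such a vertex $u$ consists of all its descendants.
\end{itemize}
The loads are disjoint subtrees with at most $s^2$ vertices, and each lies in a single batch. The \emph{head} of a load consists of its vertices at distance less than $k$ from $u$. The components of the rest of the load are called \emph{pieces}.

The \emph{skeleton} $T^*$ is obtained from $T$ by contracting each load onto its exit. An \emph{anchor} is a vertex of $T^*$ whose depth in $T^*$ is divisible by $\lambda$. By construction, exits and roots of batches are anchors, and jumps have depth divisible by $q\lambda$. Moreover, no exit is early, and no exit has a jump as a proper ancestor at distance less than $\tau$ in $T^*$.

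\begin{claim}\label{c:size}
$|T^*|\le ns^{-1/3}$.
\end{claim}
\begin{proof}
The tree of heavy vertices has $O(n/s)$ leaves and branching vertices. Consider a heavy vertex which is neither in the gap nor on a stretch. It is joined, by a path of length at most $\Pi$ in this tree with no internal branching vertex, to a leaf, a branching vertex or an early vertex. So there are $O(\Pi n/s)$ such vertices, and $T^*$ has $O(dn/\sqrt s)$ heavy vertices in total. The bushes which lie in the gap or have an early root contain $O(dn/\sqrt s)$ vertices. Every other bush which meets $T^*$ is attached to a heavy vertex of $T^*$ and contributes at most $\Delta^{\lambda+1}=s^{o(1)}$ vertices.
\end{proof}

\subsection*{The schedule}
Each descending path of $T^*$ is divided into \emph{phases} of length $q\lambda$, and each phase into $q$ \emph{rounds} of length $\lambda$. Successive phases have indices $1,2,\dots,M,1,2,\dots$. A round in a phase of index $j$ consists of three \emph{steps}, of \emph{types} $1$, $2$ and $3$, which use directions in $A_j$, $J$ and $B_j$ respectively.

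The lengths of the steps are chosen independently for each vertex of $T^*$ at which a phase starts. For each of $A_j$ and $B_j$, independently sample a total length from $\mathrm{Bin}(m,\frac12)$, conditioned to lie within $m^{2/3}$ of $\frac m2$. Divide it in some fixed way into $q$ step lengths, each within $2$ of $M\ell$. For the blocks $A_2,\dots,A_M$ we also condition the total to be even, and make every step length even. The steps of type $2$ fill up the rounds, so their lengths are within $4$ of $\ell$. Along each descending path we group the steps of type $2$ into \emph{sweeps}. A sweep is \emph{complete}, and ends, as soon as its total length reaches $|J|/2$. A new sweep also starts at every jump.

The vertices of $T^*$ at which steps start are \emph{nodes}. If the step at $v$ has length $h$, then the descendants of $v$ in $T^*$ at distance $h$ are its \emph{successors}. For each successor $v'$ the algorithm will record a set $\Gamma(v')$ of $h$ directions. The \emph{available set} $I(v)$ is the set $A_j$, $J$ or $B_j$ used by the step at $v$, minus the directions recorded on the path to $v$ during the current phase (for types $1$ and $3$) or sweep (for type $2$). We always have $|I(v)|\ge|J|/2\ge d/(50M)$. The \emph{standard word} of $v$ consists of $h$ copies of $I(v)$.

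\subsection*{The state between batches}
The algorithm embeds the batches in order. Let $n_{t,c}$ be the number of vertices of parity $c\in\{0,1\}$ in the pieces of batch $t$, and define
\[
a_{t,c}=1-\frac{1+20\delta}N\sum_{t'\le t}n_{t',c},\qquad\rho_{t,c}=1-\frac{a_{t,c}}{a_{t-1,c}}=\frac{(1+20\delta)n_{t,c}}{a_{t-1,c}N},\qquad\rho_t=\rho_{t,0}+\rho_{t,1}.
\]
By the bounds on the colour classes and on the batches,
\begin{equation}\label{e:rates}
a_{t,c}\ge\epsilon/2,\qquad\rho_t=O(2^{-\xi d/2}),\qquad\sum_t\rho_t\le2\log(2/\epsilon).
\end{equation}

At time $t$, that is, after batch $t$, we have a set $F_t$ of \emph{free} vertices and an auxiliary set $U_t\supseteq F_t$. Initially both consist of the whole bulk. Let $H_t$ be the largest subgraph of $G[F_t\cap V(G)]$ with minimum degree at least $L$. A vertex $y$ of parity $c$ is \emph{acceptable} at time $t$ if
\[
d_{H_t}(y)\ge(1-3\delta)a_{t,1-c}D .
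\]
A \emph{port} is a pair $(x,j)$ with $j\ge2$ such that the $m$ vertices $x+e$, $e\in A_j$, lie in the bulk. We call these vertices its \emph{targets}. The port is \emph{ready} at time $t$ if at least $(1-2\delta)a_{t,c}m$ of its targets are acceptable, where $c$ is their parity. Time $t$ is \emph{good} if, for every port $(x,j)$, all but at most $\sqrt\eta\binom m2$ of the ports $(x+e+e',j)$, with $e,e'\in A_1$ distinct, are ready.

\subsection*{Sites}
The algorithm creates \emph{sites}. A site is a vertex $x$ of $Q^d$ together with a type $i$. Its \emph{territory} is the subgraph of $Q^d$ induced on the vertices within distance $\lambda$ of $x$ which agree with $x$ outside $S_i$. To \emph{make an entrance} at a vertex is to create two sites there: one of type $1$, and a \emph{dummy} site of type $3$, which we regard as its parent. This is only done at distance more than $3\lambda$ from all existing sites.

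Let $K=K(\Delta)$ be a large constant, to be fixed in Claim \ref{c:crowd}. The sites are \emph{crowded} if a ball of radius $R\in\{4\lambda,2r\}$ contains more than $K^R$ sites, or if a projected ball of radius $4\lambda$ contains more than $K^{4\lambda}$ sites created during the current batch.

\subsection*{Embedding a batch}
We now construct the embedding $\phi$. If time $t-1$ is not good, we abort. Otherwise we perform the steps at the nodes of batch $t$, other than the final exits, from the top down. At the start of the first batch we also place the root of $T$. To do so we make $d$ entrances at even vertices of class $0$, test each of them as described below, and use one that passes. We abort if none does.

When we come to a node $v$, whose step has type $i$ and length $h$, it already has a \emph{starting site} $x$ of type $i$ and a word $\w$ of length $h$. It is known that there is an open $\w$-fan at $x$. Unless $v$ is a jump, $x=\phi(v)$ and $\w$ is the standard word of $v$. The step is as follows.
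\begin{enumerate}[(S1)]
\item If the sites are crowded, abort. Otherwise expose the territory of $x$ and choose a uniformly random open $\w$-fan at $x$. A leaf $y$ of the fan is \emph{forbidden} if it agrees on $S_i$ with an existing site $z$ for which either $\dist(y,z)\le3\lambda$, or $z$ was created during the current batch and $\dist(\bar y,\bar z)\le3\lambda$.
\item Form the \emph{doubled tree}. Its root is a copy of $v$, and each copy of a vertex at distance less than $h$ from $v$ has as its children two copies of each child of that vertex in $T^*$. Embed this tree in the fan, root to root, uniformly at random subject to avoiding the forbidden leaves. The images of the copies of the successors of $v$ become sites of type $i+1$ with parent $x$.
\item Test these sites one after another.
\item A copy of a successor is \emph{viable} if its site passed. Any other copy is viable if each child of the corresponding vertex has a viable copy directly below it. If the root is not viable, abort. Otherwise select, from the top down, the first viable copy of each vertex. This defines $\phi$ down to the successors, and we keep the outcomes of the tests of the selected copies.
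\item For each successor $v'$, let $\Gamma(v')=x+\phi(v')$. If $v$ is a jump, instead let $\Gamma(v')$ be an independent uniformly random $h$-subset of $I(v)$.
\end{enumerate}

It remains to describe the test of a site $x$ which carries a copy of a node $u$. If a phase starts at $u$, its step lengths are first revealed at this point. If $u$ is not an exit, the only requirement is that there is an open fan at $x$ for the standard word of $u$, and we reveal nothing further. If $u$ is an exit, we proceed as follows, stopping as soon as a requirement fails. The terms ready and acceptable refer to time $t-1$.
\begin{enumerate}[(T1)]
\item Choose $\sigma\notin\cR$ uniformly at random, and let $A_j$ be the last letter of its route. Expose the territory of $x$, require an open fan for this route, and choose one uniformly at random. Map the head of $u$ into the fan according to a fixed embedding into the labelled $L$-ary tree. For each image $x'$ at depth $k-1$, require that $(x',j)$ is ready and that $x'$ has at least $\Delta$ acceptable children in the fan. Send the roots of the pieces below $x'$, in order, to the first such children.
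\item Map each piece into $H_{t-1}$ by the random map from the image of its root. Require all these maps to be clean.
\item If $u$ is a jump, let $x^+$ be the image of $u^+$. Require $x^+$ to be at distance more than $3\lambda$ from all sites, and make an entrance there. This will be the starting site of $u$. The word of $u$ will be the reversed route of $\sigma$, extended to the length of the step at $u$ by copies of $A_1$. Require that there is an open fan at $x^+$ for this word, and reveal nothing further.
\end{enumerate}

We show below that, given the past, all requirements of a test are met with probability at least $1-\delta$. The site \emph{passes} if they are met and an independent coin succeeds. The bias of the coin is chosen so that the conditional probability of passing is exactly $1-\delta$.

\subsection*{Updating the free vertices}
Let $\cF_t$ describe everything revealed up to time $t$. A bulk vertex is \emph{covered} in batch $t$ if it lies in the image under $\phi$ of a piece of that batch. For $x\in U_{t-1}$ of parity $c$, let $\pi_x$ be the probability of this event given $\cF_{t-1}$. We \emph{strike} $x$ with conditional probability exactly $\rho_{t,c}$, as follows.
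\begin{itemize}
\item If $\pi_x>\rho_{t,c}$, we strike $x$ only if it is covered, and then with probability $\rho_{t,c}/\pi_x$.
\item If $\pi_x\le\rho_{t,c}$, we \emph{pick} $x$ with probability $(\rho_{t,c}-\pi_x)/(1-\pi_x)\le\rho_{t,c}$, independently of the embedding of the batch. We strike $x$ if it is covered or picked.
\end{itemize}
We make the picks so that any two picked vertices have projections at distance more than $6$. To do this, colour the bulk with $\chi\le2^{|J|}d^7$ colours so that each colour class has this property. Choose a colour uniformly at random, and pick its vertices independently with $\chi$ times the required probabilities. This is possible since $\chi\rho_t=o(1)$.

We obtain $U_t$ from $U_{t-1}$ by deleting the struck vertices, and $F_t$ from $F_{t-1}$ by deleting the struck and the covered vertices. After an abort nothing more is embedded, but these updates continue. Events which refer to an object constructed by the algorithm are understood to fail if the algorithm aborts before constructing it.

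\medskip
We now check that the algorithm is well defined and correct.

\begin{claim}\label{c:terr}
The territories of two non-dummy sites are disjoint, unless one site is the parent of the other, in which case they meet only in the child. If the algorithm does not abort, then $\phi$ is an embedding of $T$ in $Q^d_p$.
\end{claim}
\begin{proof}
Two sites of type $i$ within distance $3\lambda$ of each other differ on $S_{i-1}$. If they were created in the same fan this is clear, and otherwise it was enforced when the later one was created. In particular, their territories are disjoint.

Any two distinct types are consecutive modulo $3$. Suppose that the territories of a site $z$ of type $i$ and a non-dummy site $y$ of type $i+1$ meet. Then $y$ and $z$ agree on $S_{i-1}$. The parent of $y$ has type $i$, lies within distance $3\lambda$ of $z$, and also agrees with $z$ on $S_{i-1}$. So it is $z$, and the first statement follows.

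Each step and each head is embedded injectively in the territory of its own site. By the choice of the step lengths and routes, the nodes are mapped to class $0$, and the steps and heads lie in reserved cells, apart from the vertices $x^+$, which belong to pieces. Each piece is embedded injectively in a bulk cell. Pieces of different batches are disjoint, since covered vertices are no longer free. Pieces of one exit lie in different cells. Finally, by (S1),
\begin{equation}\label{e:exits}
\parbox{0.85\textwidth}{if two exits of the same batch have images whose projections are within distance $3\lambda$, then these images differ on $S_3$.}
\end{equation}
Hence each batch places at most one piece in each cell, and $\phi$ is injective. All edges used are open.
\end{proof}

Territories of type $2$ lie in reserved cells, and the others contain no edges with directions in $J$. So, by Claim \ref{c:terr}, nothing is known about the edges of a territory before its site is tested. Likewise, nothing is known about the territory of a starting site, other than the existence of a fan, before its step.

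\begin{claim}\label{c:test}
Given the past, the requirements of a test are met with probability at least $1-\delta$.
\end{claim}
\begin{proof}
Each required fan exists with probability at least $1-\eta$, by Lemma \ref{l:fan}. In (T1), consider the path to a vertex $x'$ at depth $k-1$, together with the $L$ edges below $x'$. By symmetry, their directions are uniformly random subject to being distinct and lying in the prescribed blocks. Condition on all but the first two directions of the path. As time $t-1$ is good, $(x',j)$ fails to be ready with probability at most $2\sqrt\eta$. If it is ready, then its children are sampled from a set in which a proportion at least $\epsilon/4$ is acceptable. So fewer than $\Delta$ of them are acceptable with probability at most $\eta$. There are at most $\Delta^k$ vertices $x'$.

By Lemma \ref{l:walk}(iii), (T2) fails with probability $o(1)$. For (T3), condition on the image of the ancestor of $u^+$ at distance $r$. The sites were not crowded at the start of the step, so at most $2K^{2r}$ sites lie within distance $r+3\lambda\le2r$ of this image. By Lemma \ref{l:walk}(ii), $x^+$ is within distance $3\lambda$ of a site with probability at most $2K^{2r}d^{3\lambda}(L-1)^{-r}=o(1)$. The total failure probability is at most $2\eta+3\Delta^k\sqrt\eta+o(1)\le\delta$.
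\end{proof}

\begin{claim}\label{c:step}
Whp the root is placed and the algorithm never aborts in (S4). Furthermore, let $v'$ be a successor of a node $v$ whose step has length $h$. Given the history before this step, $\Gamma(v')$ is an $h$-subset of $I(v)$ and
\begin{equation}\label{e:step}
\PP(\Gamma(v')=S)\le(1+2^{-\ell})\binom{|I(v)|}h^{-1}\qquad\text{for every }S.
\end{equation}
If $v$ is not a jump, the same bound holds for the set of directions leading to any fixed copy of $v'$.
\end{claim}
\begin{proof}
Given the positions of the sites created in (S2), their tests pass independently with probability $1-\delta$. Let $f_j$ be the largest probability that a copy at depth $h-j$ is not viable. Then $f_0\le\delta\le1/(2\Delta)$ and $f_{j+1}\le\Delta f_j^2$, so $f_h\le2^{-2^h}$. There are at most $n$ steps, each of length at least $\ell-4$, and the root fails to be placed with probability $\delta^d$. The first statement follows.

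For the second, we may assume that $v$ is not a jump. The leaves of the fan differ from each other on $S_i$, so each site forbids at most one leaf. Hence there are at most $2K^{4\lambda}$ forbidden leaves. An unconditioned random embedding of the doubled tree uses one with probability at most $2K^{4\lambda}(2\Delta/L)^h\le2^{-\ell-1}$. So a fixed copy of $v'$ is sent to a given leaf with probability at most $(1+2^{-\ell})L^{-h}$. By symmetry, the directions leading to a given leaf form a uniformly random $h$-subset of $I(v)$. This proves the bound for a fixed copy. Which copy is selected depends only on which tests pass, and so it is independent of the positions. This gives \eqref{e:step}.
\end{proof}

Given the step lengths, the \emph{ideal law} of the sets recorded along a descending path is the one in which each $\Gamma(v')$ in turn is a uniformly random $h$-subset of $I(v)$. The bound \eqref{e:step} remains valid if we also condition on step lengths which have not yet been revealed. Hence, along a path of length at most $\tau$, and given the history before its first step,
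\begin{equation}\label{e:ideal}
\text{the law of the recorded sets is at most $1+o(1)$ times the ideal law.}
\end{equation}

It remains to show that whp the sites are never crowded and all times are good.

\section{The distribution of the skeleton}\label{s:skel}

We first show that the walk has mixed by the time it reaches an exit.

\begin{claim}\label{c:mix}
Let $v$ be an anchor in batch $t$ which is not early and has no jump as a proper ancestor at distance less than $\tau$. Then, for every $x$,
\[
\PP(\phi(v)=x\mid\cF_{t-1})\le(1+o(1))\,2^M/n .
\]
For each $i$, the same bound holds for the position of the $i$th copy of $v$.
\end{claim}
\begin{proof}
The ancestor $v_0$ of $v$ at distance $\tau$ in $T^*$ lies in batch $t$. Condition on the history up to the end of the step at $v_0$. The remaining displacement is the sum of the sets recorded on the way to $v$, so by \eqref{e:ideal} we may work under the ideal law. The path contains $M$ consecutive complete phases whose step lengths have not yet been revealed. Their steps of type $2$ have total length $(\frac12-o(1))m$, so they include five complete sweeps. Given the lengths, the contributions of different blocks, phases and sweeps are independent.

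A complete sweep contributes a uniformly random $h$-subset of $J$, for some $h$ with $0\le h-|J|/2\le2\ell$. By Parseval's identity, the Fourier coefficients $\hat\nu(S)$ of its law $\nu$ satisfy
\[
\sum_{S\subseteq J}\hat\nu(S)^2=2^{|J|}\binom{|J|}h^{-1}=O(\sqrt d).
\]
They depend only on $|S|$, so $\hat\nu(S)=O(d^{-1/4})$ unless $S\in\{\emptyset,J\}$. For five such laws, the Cauchy--Schwarz inequality gives $\sum_{S\ne\emptyset,J}\prod_i|\hat\nu_i(S)|=O(d^{-1/4})$. By Fourier inversion, whatever the lengths are, each value of the displacement on $J$ has probability at most $(2+o(1))2^{-|J|}$.

Now average over the lengths of the $M$ phases. These phases contribute one subset of each block, independently. By the choice of the total lengths, each such subset takes any given value with probability at most $(1+o(1))2^{-m}$, or twice this for $A_2,\dots,A_M$. The claim follows by multiplying these bounds. The proof for a copy is the same.
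\end{proof}

\begin{claim}\label{c:piece}
Let $P$ be a piece in batch $t$, and define $\mu_P$ with respect to $H_{t-1}$. Given $\cF_{t-1}$, the law of $\phi|_P$ is at most $\omega_t\mu_P$, where
\[
\omega_t=\frac{1+10\delta}{a_{t-1,0}\,a_{t-1,1}\,DN}.
\]
For each $i$, the same holds for the map of $P$ generated in the test of the $i$th copy of its exit.
\end{claim}
\begin{proof}
Let $c$ be the parity of the root of $P$, and let $a=a_{t-1,c}$. Let $\nu$ be the law of the displacement obtained by choosing $\sigma\notin\cR$ uniformly and following its route with uniformly random distinct directions. Consider a test at a site $x$. Given the path to a ready port, the image of the root of $P$ is equally likely to be any acceptable target whose direction has not been used on the path. There are at least $(1-2\delta)am-k$ such targets. So the root is sent to an acceptable vertex $y$ with probability at most $(1+3\delta)\nu(x+y)/a$.

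Conditioning on a given copy being selected does not change the law of its position, since the pass indicators are independent of it. It multiplies the bound on the outcome of the test by at most $1/(1-\delta)$, since later tests pass independently of that outcome.

The site $x$ has class $0$, and $\nu$ gives mass $1/(2^{M-1}-|\cR|)$ to the class of $y$. Summing over $x$ and using Claim \ref{c:mix}, the root is sent to $y$ with probability at most $(1+5\delta)/(aN)$. As $y$ is acceptable, this is at most $\omega_td_{H_{t-1}}(y)$. The rest of $P$ is then mapped according to $\PP_y$.
\end{proof}

Next we show that the skeleton is locally sparse. We start with its projection, which a jump hardly affects.

\begin{claim}\label{c:proj}
Let $V_0$ be a set of at most $2^{(1-\xi/2)d}$ anchors, let $\lambda\le R\le3r$, and let $\cB$ be a projected ball of radius $R$. With probability at least $1-2^{1-3d}$, at most $\Delta^{43R}$ members of $V_0$ are mapped into $\cB$.
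\end{claim}
\begin{proof}
Condition on all step lengths. All tree distances in this proof are taken in $T^*$. Consider a descending path of length $h\le\tau$ between two anchors. We first show that, under the ideal law, the projection of the sum of its recorded sets takes each value with probability at most
\[
\alpha(h)=\begin{cases}d^{-h/4}&\text{if }h\le d^{0.6},\\ 4^{-(1-4/M)h}&\text{otherwise.}\end{cases}
\]
Condition on everything except the last $\min\{h,(M-1)q\lambda\}$ levels. These meet at most $M$ phases, so each block is used in at most one of them. A block in which $h'$ directions are recorded contributes a uniformly random $h'$-subset of a set of size at least $h'+m_0$, where $m_0=\lfloor m/2-m^{2/3}\rfloor$ and $h'\le(1+o(1))m_0$. Now $\binom{h'+m_0}{h'}$ is at least $4^{(1-o(1))h'}/d$, and it is at least $d^{h'/3}$ if $h'\le d^{0.6}$. The numbers $h'$ add up to at least $(1-3/M)h$, which gives the bound.

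At most one step on the path starts at a jump. So the projected displacement along the path is within distance $\lambda$ of the projected sum of the recorded sets.

Suppose next that $P_2,\dots,P_j$ are vertex-disjoint paths of this kind, where $P_i$ has length $h_i$ and ends at $v_i$. Then
\begin{equation}\label{e:product}
\PP\bigl(\phi(v_i)\in\cB\text{ for }2\le i\le j\bigr)\le\prod_{i=2}^jd^{3R}\alpha(h_i).
\end{equation}
Indeed, let $Z^i=d^{3R}\alpha(h_i)$ until the top of $P_i$ is placed. From then on, consider the ideal conditional probability that its image plus the sum of the sets recorded on $P_i$ lies within distance $\lambda$ of $\cB$. Let $Z^i$ be this probability, multiplied by $1+2^{-\ell}$ for each step of $P_i$ still to be performed. The switch does not increase $Z^i$. Each step of the algorithm lies on at most one of the paths, so $\prod_iZ^i$, set to zero upon an abort, is a supermartingale by \eqref{e:step}. This proves \eqref{e:product}.

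If more than $\Delta^{43R}$ members of $V_0$ are mapped into $\cB$, then we can choose $j=4d$ of them at pairwise distance more than $42R$. List them as $v_1,\dots,v_j$ in order of non-decreasing depth. For $i\ge2$, let $z_i$ be the lowest ancestor of $v_i$ which is also an ancestor of an earlier member. That member is no further from $z_i$ than $v_i$ is, so $\dist(z_i,v_i)>21R$. Let $P_i$ be the path to $v_i$ from the first anchor strictly below $z_i$, shortened to its last $\tau$ edges if it is longer. These paths are vertex-disjoint, and $h_i\ge20R$.

Fix $v_1,\dots,v_{i-1}$ and $h<\tau$, and count the choices of $v_i$ with $h_i=h$. The vertex $z_i$ lies at most $h+\lambda$ levels above an earlier member, which leaves at most $4d^2$ choices. Then $v_i$ is a descendant of $z_i$ within distance $h+\lambda$, and there are at most $\Delta^{2h}$ of these. There are also at most $b^{h+O(\sqrt d)}$ of them: the path from $z_i$ meets at most two jumps, and the growth condition applies to each of the resulting parts. Therefore
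\[
\sum_{v_i}d^{3R}\alpha(h_i)\le d^{3R}\Bigl(|V_0|\alpha(\tau)+\sum_{20R\le h<\tau}4d^2\min\bigl\{\Delta^{2h},b^{h+O(\sqrt d)}\bigr\}\alpha(h)\Bigr)\le\frac12,
\]
where we used $\tau\ge d/2$, $b=4^{1-4\xi}$ and $1/M\ll\xi$. Summing \eqref{e:product} over all sequences gives at most $2^d2^{1-j}$, as required.
\end{proof}

\begin{claim}\label{c:crowd}
If $K=K(\Delta)$ is large enough, then whp the sites are never crowded.
\end{claim}
\begin{proof}
Let $R\in\{4\lambda,2r\}$. Apart from the $2d$ initial sites, every site is created in a round which starts at an anchor $v$ of the current batch. Each $v$ accounts for at most $5(2\Delta)^\lambda$ sites, and their projections lie within distance $2\lambda$ of that of $\phi(v)$. Apply Claim \ref{c:proj} to the set of early anchors, and to the set of anchors of each batch. We find $K_0=K_0(\Delta)$ such that whp every projected ball of radius $R+\lambda$ contains
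\begin{itemize}
\item the images of at most $K_0^R$ early anchors; and
\item for each $t$, at most $K_0^R$ sites and images of anchors of batch $t$ in total.
\end{itemize}
This deals with the condition on projected balls.

For ordinary balls, condition on $\cF_{t-1}$. By Claim \ref{c:piece} and Lemma \ref{l:walk}(i), each of the at most $2^\lambda$ copies of a jump in batch $t$ makes an entrance at a given vertex with probability $O(1/n)$.

Also, each anchor $v$ of batch $t$ which is not early is mapped to a given vertex with probability $O(d^\lambda/n)$. This follows from Claim \ref{c:mix}, unless $v$ lies at distance less than $\tau$ below a jump $u$. In that case the starting site $x^+$ of $u$ takes each value with probability $O(1/n)$. This remains true given the lengths of the phases from $u$ onwards, whose randomness was not used above. Since both a phase and a sweep start at $u$, the ideal law of the sets recorded between $u$ and $v$ does not depend on the earlier history. As $\phi(v)$ is within distance $\lambda$ of $x^+$ plus the sum of these sets, the bound follows from \eqref{e:ideal}.

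Fix a ball of radius $R+\lambda$. Let $Y_t$ count the anchors of batch $t$ which are not early and are mapped into it, together with the entrances made in it in (T3) during batch $t$. By Claim \ref{c:size},
\[
\sum_t\EE(Y_t\mid\cF_{t-1})\le|T^*|\,d^{O(r)}/n\le1 .
\]
Put $Y'_t=\min\{Y_t/K_0^R,1\}$. Since $e^y\le1+2y$ on $[0,1]$, we have $\EE\exp(\sum_tY'_t)\le e^2$. So $\sum_tY'_t\le2d$ with probability at least $1-e^{2-2d}$. Hence whp every ball of radius $R+\lambda$ contains at most $4dK_0^R$ entrances and images of anchors.

Every site belongs to an entrance, or lies within distance $\lambda$ of the starting site of its round, which is an entrance or the image of an anchor. So every ball of radius $R$ contains at most $30d(2\Delta)^\lambda K_0^R\le K^R$ sites.
\end{proof}

\section{The distribution of the free vertices}\label{s:free}

In this section we show that whp all times are good. Any particular bulk vertex may behave atypically with constant probability, so we cannot take a union bound over the vertices. Instead we bound these probabilities in a form to which Lemma \ref{l:conc} applies.

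Let $\mathcal Z$ be a set of bulk cells. A \emph{certificate on $\mathcal Z$} for an event $E$ is a non-negative supermartingale $(Z_t)$ with respect to $(\cF_t)$ such that
\begin{itemize}
\item $Z_{t^*}\ge1$ on $E$; and
\item if no vertex in these cells is covered or picked in batch $t$, then $Z_t$ takes a value determined by $\cF_{t-1}$.
\end{itemize}
Its \emph{cost} is $Z_0$. Let $\kappa=\Delta^k+1$.

\begin{claim}\label{c:dev}
Let $W$ be a set of bulk vertices of parity $c$, determined by $G$, such that at most $\kappa$ of them are struck in any batch. Let $u>0$. Then the event that
\[
\bigl||W\cap U_t|-a_{t,c}|W|\bigr|>a_{t,c}u\quad\text{for some }t
\]
has a certificate on the cells meeting $W$ of cost at most $C_\epsilon\kappa|W|/u^2$, where $C_\epsilon$ depends only on $\epsilon$.
\end{claim}
\begin{proof}
The process $X_t=|W\cap U_t|/a_{t,c}$ is a martingale, and
\[
\Var(X_t\mid\cF_{t-1})\le v_t:=4\epsilon^{-2}\kappa\rho_t|W|.
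\]
Take $u^{-2}\bigl((X_t-|W|)^2+\sum_{t'>t}v_{t'}\bigr)$, stopped when it first reaches $1$, and use \eqref{e:rates}.
\end{proof}

A vertex $y\in V(G)$ is \emph{stranded} if $y\in F_t\setminus V(H_t)$ for some $t$. This event may depend on vertices far from $y$, and it is here that the large girth is most important.

\begin{claim}\label{c:strand}
For each $y\in V(G)$, the event that $y$ is stranded has a certificate on the cell of $y$ of cost at most $\eta^2$.
\end{claim}
\begin{proof}
Call a vertex of $G$ \emph{low} if it has at most $L$ neighbours in $F_{t^*}$. A \emph{witness} is a pair of sets $X'\subseteq X$ in the cell of $y$ such that $X$ is connected and convex in $G$, $|X|\le2d$, $|X'|\ge|X|/5$, and either $y\in X$ or $|X|\ge d/2$.

We first show that, if $y$ is stranded, then there is a witness in which all of $X'$ is low. Let $y\in F_t\setminus V(H_t)$, and obtain $H_t$ by repeatedly deleting free vertices of degree less than $L$. Each deleted vertex which is not low has two neighbours which were deleted before it. Draw arcs to two such neighbours, and let $X(z)$ be the set of vertices reachable from $z$ along arcs. If $|X(y)|\le d$, let $z=y$. Otherwise consider the earliest deleted vertex from which more than $d$ vertices are reachable, among those in $X(y)$. One of its two out-neighbours $z$ satisfies $d/2\le|X(z)|\le d$. In both cases $X(z)$ spans at most $1.2|X(z)|$ edges by \eqref{e:moore}, so at least $0.4|X(z)|$ of its vertices are low. Lemma \ref{l:convex} now gives the witness.

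Fix a witness, and let $W=N_G(X')\setminus X$. By convexity, each vertex of $W$ has exactly one neighbour in $X$. So, by \eqref{e:moore},
\[
\beta D|X|/6\le\beta D|X'|-2e(X)\le|W|\le d^2 .
\]
Say that $w\in W$ is \emph{hit} in batch $t$ if it is picked, or if it is covered and its neighbour in $X$ is not covered in that batch. Let $u_t$ be the number of vertices of $W$ not hit by time $t$. Each vertex of $X$ is covered at most once, and the pieces are clean. Hence at most $\Delta|X|$ vertices of $W$ are covered without being hit. So, if all of $X'$ is low, then
\begin{equation}\label{e:unhit}
u_{t^*}\le(L+\Delta)|X| .
\end{equation}

Two vertices $w,w'$ which are hit by being covered by the same piece are at distance at least $g'$ in that piece. Indeed, follow the piece from $w$ towards $w'$, stopping if it enters $X$. If it does, it enters at a vertex other than the neighbour of $w$. Add the edge from $w$ to $X$, and also the edge from $w'$ to $X$ if we reached $w'$. We obtain a path or cycle with its ends in $X$ and its interior outside $X$. By convexity and the bound on the girth, its length is at least $g'+2$.

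Condition on $\cF_{t-1}$, and let $Y$ be the number of vertices newly hit by being covered in batch $t$. At most one piece lands in the cell, and $\omega_tDn_{t,c}\le2\rho_{t,c}/\epsilon$. So Claim \ref{c:piece} and Lemma \ref{l:walk}(iv) give
\[
\EE\binom Yj\le2^{1-j}\cdot\frac{4\rho_tu_{t-1}}\epsilon\qquad\text{for all }j\ge1.
\]
Independently, at most one further vertex is newly hit by being picked, and this has probability at most $\rho_tu_{t-1}$. Therefore, for $0\le\gamma\le1$,
\[
\EE(1+\gamma)^{u_{t-1}-u_t}\le(1+8\gamma\rho_tu_{t-1}/\epsilon)(1+\gamma\rho_tu_{t-1})\le\exp(9\gamma\rho_tu_{t-1}/\epsilon).
\]
Define $\zeta_{t^*}=\frac12$ and $\zeta_{t-1}=(1-18\rho_t/\epsilon)\zeta_t$. Taking $\gamma=e^{\zeta_t}-1\le2\zeta_t$, we see that
\[
\exp\bigl((L+\Delta)|X|-\zeta_tu_t\bigr)
\]
is a supermartingale. By \eqref{e:unhit}, the sum of these processes over all witnesses is a certificate.

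By \eqref{e:rates}, $\zeta_0$ is bounded below by a positive function of $\epsilon$. Each vertex of $G$ lies in at most $(2eD)^j$ connected sets of size $j$, and the cell has at most $4^j$ vertices if $j\ge d/2$. So the cost is at most
\[
\sum_{j\ge1}(16eD)^j\exp\bigl((L+\Delta-\zeta_0\beta D/6)j\bigr)\le\eta^2,
\]
since $C$, and hence $D$, is large.
\end{proof}

\begin{claim}\label{c:good}
Whp all times are good.
\end{claim}
\begin{proof}
Call $y\in V(G)$ \emph{irregular} if the event in Claim \ref{c:dev} holds for $W=N_G(y)$ and $u=\delta D$. Since the pieces are clean, at most $\Delta+1$ vertices of $W$ are struck in any batch. So this event has a certificate on the cell of $y$ of cost at most $\eta^2$.

If $y$ has parity $c$ and is not irregular, then $d_{H_{t-1}}(y)\le(1+2\delta)a_{t-1,1-c}D$ for all $t$. By Claim \ref{c:piece} and Lemma \ref{l:walk}(i),
\[
\pi_y\le\omega_tn_{t,c}\,d_{H_{t-1}}(y)\le\rho_{t,c}.
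\]
Hence such a vertex is struck whenever it is covered, and so it lies in $F_t$ whenever it lies in $U_t$.

Call a vertex of $G$ \emph{faulty} if it is irregular or stranded. Call a bulk vertex $y$ \emph{bad} if $d_G(y)<(1-\delta)D$, or $y$ is faulty, or more than $\delta\epsilon D/2$ of its neighbours in $G$ are faulty. Suppose that $y\in U_t$ has parity $c$ and is not bad. Then $y\in V(H_t)$, and $y$ has at least $(1-2\delta)a_{t,1-c}D$ neighbours in $U_t$. All of them except the faulty ones lie in $H_t$. Thus $y$ is acceptable at time $t$.

Being faulty has a certificate of cost at most $2\eta^2$. Add the indicator of $d_G(y)<(1-\delta)D$, the certificate for $y$ being faulty, and $2/(\delta\epsilon D)$ times the certificates for its neighbours. This is a certificate on the cell of $y$ for $y$ being bad, and its cost is at most
\begin{equation}\label{e:bad}
\mathbf 1\bigl[d_G(y)<(1-\delta)D\bigr]+\eta .
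\end{equation}

Fix a port $(x,j)$, and consider the $\binom m2$ ports $(x+e+e',j)$ with $e,e'\in A_1$ distinct. Their $m\binom m2$ targets lie in distinct cells. These cells agree on $S_3$, and their projections are within distance $6$ of each other. By \eqref{e:exits}, at most one exit of each batch places pieces in them. Also, at most one of their vertices is picked. So in each batch at most $\kappa$ of these cells contain a covered or picked vertex. By Claim \ref{c:piece} and \eqref{e:rates}, the conditional probability that any of them does is $O(m^32^{|J|}\rho_t)=o(1)$.

Suppose that one of these ports is not ready at some time. Then either more than $\delta\epsilon m/2$ of its targets are bad, or the event in Claim \ref{c:dev} holds for its set of targets and $u=\delta m$. Add the certificate for the latter event to $2/(\delta\epsilon m)$ times the certificates for the targets being bad, and take the minimum of the sum and $1$. For the $i$th port this gives a $[0,1]$-valued certificate $Z^i$, on the cells of its targets, for the event that it is not always ready.

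The graphs $G$ in different cells are independent. By Lemma \ref{l:G} and Chernoff's bound, with probability $1-e^{-\Omega(d^3)}$ the indicator in \eqref{e:bad} equals $1$ for at most a proportion $2\eta$ of all the targets. In this case
\[
\sum_iZ^i_0\le\Bigl(\frac{6\eta}{\delta\epsilon}+o(1)\Bigr)\binom m2\le\frac{\sqrt\eta}4\binom m2 .
\]
Apply Lemma \ref{l:conc} with $u=\frac12\sqrt\eta\binom m2$, where $E^i_t$ is the event that a vertex in the cells of the targets of the $i$th port is covered or picked in batch $t$. With probability $1-e^{-\Omega(d^2)}$, at most $\sqrt\eta\binom m2$ of the ports ever fail to be ready. A union bound over the at most $Mn$ choices of $(x,j)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Run the algorithm of Section \ref{s:alg}. By Claims \ref{c:step}, \ref{c:crowd} and \ref{c:good}, whp it does not abort. By Claim \ref{c:terr}, it then produces a copy of $T$ in $Q^d_p$.
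\end{proof}

\section{Discussion}\label{s:disc}

The theorem of Alon, Krivelevich and Sudakov \cite{AKS07} finds all bounded degree trees in one and the same random graph. Our algorithm exposes $Q^d_p$ in an order which depends on $T$, and its failure probability is too large for a union bound over all trees. So we do not obtain the corresponding statement.

\begin{question}
For large $C$, does $Q^d_{C/d}$ whp contain all the trees of Theorem \ref{t:four} simultaneously?
\end{question}

We have made no attempt to optimise the constant $C$. Isolated vertices show that it must be at least $\log(1/\epsilon)$.

\begin{question}
Does Theorem \ref{t:four} hold with $C=O(\log(1/\epsilon))$?
\end{question}

Finally, Montgomery \cite{Mo} showed that spanning trees of bounded degree appear in $G(n,p)$ within a constant factor of the threshold for connectivity. In the hypercube, the case of a spanning path is settled by \cite{CEGKO}.

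\begin{question}
Let $p>\frac12$ be a constant, and let $T$ be a tree of maximum degree three with two colour classes of size $\frac n2$. Does $Q^d_p$ whp contain $T$?
\end{question}

\end{document}
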